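# Homeomorphisms of Suslinian continua: discrete spectrum and a Poincaré classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every invariant probability measure of a homeomorphism of a Suslinian continuum has discrete spectrum, and that every minimal set is almost automorphic. The first statement strengthens the recently proved Seidler–Kato conjecture on zero entropy, and it gives Sarnak's conjecture for these systems. We then show that every transitive homeomorphism of a rational continuum is an irrational rotation of the circle with at most countably many points blown up to continua. In particular, the circle is the only arcwise connected rational continuum with a transitive homeomorphism. We also show that no Suslinian dendroid or Suslinian tree-like continuum has one.

## 1. Introduction

Throughout, $X$ is a nondegenerate metric continuum and $f:X\to X$ is a homeomorphism.

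Banič, Erceg, Kennedy, Mouron and Nall [2] constructed transitive homeomorphisms of the Cantor fan. They asked whether some "simpler" one-dimensional continuum, other than the circle, admits one. Continuum theory has a standard scale of simplicity for curves:

$$\text{regular}\subset\text{finitely Suslinian}\subset\text{hereditarily locally connected}\subset\text{rational}\subset\text{Suslinian}.$$

A continuum is *regular* (*rational*) if it has a base of open sets with finite (countable) boundaries. It is *Suslinian* if every family of pairwise disjoint nondegenerate subcontinua is countable. It is *finitely Suslinian* if, for each $\varepsilon>0$, every such family has only finitely many members of diameter at least $\varepsilon$. The Cantor fan is not Suslinian. We study which dynamics is possible in the two largest classes on this scale.

### Previous results

- Seidler [12] proved that homeomorphisms of regular continua have zero entropy, and conjectured the same for rational continua. Kato [7] asked the question for Suslinian continua.
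- On regular continua much more is known. Glasner and Megrelishvili [5] proved that all group actions are tame, so invariant measures have discrete spectrum. Naghmouchi [11] proved that all $\omega$-limit sets are minimal. See also [13].
- Daghar [3, 4] showed that the circle is the only finitely Suslinian continuum with a transitive homeomorphism. He also showed [4] that a minimal map of a locally connected Suslinian continuum is either weakly mixing or semiconjugate to an irrational rotation.
- Lipham [8] recently settled the Seidler–Kato conjecture. He proved that a homeomorphism of a Suslinian continuum has zero entropy and is not topologically weakly mixing. To our knowledge this is the strongest previous result for general rational or Suslinian continua.

### New results

An invariant measure $\mu$ has *discrete spectrum* if the eigenfunctions of $\varphi\mapsto\varphi\circ f$ span a dense subspace of $L^2(\mu)$.

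**Theorem A.** *If $X$ is Suslinian, then every $f$-invariant Borel probability measure, ergodic or not, has discrete spectrum.*

Thus every ergodic measure is isomorphic to a rotation of a compact abelian group. By the variational principle, Theorem A contains the Seidler–Kato conjecture. Huang, Wang and Ye [6] proved Sarnak's Möbius disjointness conjecture for every system whose invariant measures all have discrete spectrum. So Theorem A also gives
$$\frac1N\sum_{n\le N}\text{Möb}(n)\,\varphi(f^nx)\to0\qquad\text{for all }x\in X,\ \varphi\in C(X).$$

A minimal system is *almost automorphic* if it has a factor map onto a compact group rotation with a one-point fibre.

**Theorem B.** *If $X$ is Suslinian, then every minimal set of $f$ is almost automorphic.*

A point is *minimal* if it lies in a minimal set. Let $\mathbb T=\mathbb R/\mathbb Z$. Call $f$ a *blown-up rotation* if there are an irrational $\alpha$ and a continuous surjection $\pi:X\to\mathbb T$ such that $\pi\circ f=\pi+\alpha$, all fibres of $\pi$ are connected, and the union of the one-point fibres is dense in $X$.

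**Theorem C.** *Let $X$ be Suslinian and $f$ transitive. The following are equivalent.*

1. *Every nonempty open set contains a nonempty open set with countable boundary.*
2. *The minimal points are dense.*
3. *$f$ is a blown-up rotation.*

*In this case only countably many fibres of $\pi$ are nondegenerate, and $f$ is minimal, uniquely ergodic, and measurably isomorphic to an irrational rotation.*

Condition (1) holds for every rational continuum, and condition (2) holds for every minimal homeomorphism.

**Theorem D.**

1. *Every transitive homeomorphism of a rational continuum, and every minimal homeomorphism of a Suslinian continuum, is a blown-up rotation.*
2. *In either case, if the continuum is arcwise connected, then it is a circle.*
3. *No hereditarily unicoherent Suslinian continuum admits a transitive homeomorphism.*

Part (3) covers all Suslinian dendroids and tree-like continua. Theorem D gives a precise answer to the question of [2]. Every dendroid with a transitive homeomorphism contains, like the Cantor fan, uncountably many pairwise disjoint arcs. Among rational continua the only examples are blown-up circles, and these need not be circles (Example 7.1).

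We do not know whether the conditions of Theorem C hold for *every* transitive homeomorphism of a Suslinian continuum.

**Method.** Section 2 recasts the hyperspace argument of Lipham [8, Lemma 4 and Section 6] as an obstruction that does not refer to independence sets. The idea of that section is his, and we include the proofs. The new arguments are in Sections 3–6. They must handle systems of zero entropy that are not weakly mixing, for which the independence sets of [8] are not available.

**Conventions.** We normalize $\operatorname{diam}X=1$. Intervals of times are intervals in $\mathbb Z$. We write
$$N(x,U)=\{n\in\mathbb Z:f^nx\in U\},\qquad N(U,V)=\{n\in\mathbb Z:U\cap f^{-n}V\neq\emptyset\},\qquad S_U=N(U,U).$$
We use the boundary bumping theorem [10, Chapter V]: every component of a nonempty proper closed set $F\subset X$ meets $\partial F$.

## 2. An obstruction in Suslinian continua

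In Sections 2–5, $X$ is Suslinian.

**Lemma 2.1.** *Every nonempty open set $W$ contains a continuum with nonempty interior.*

*Proof.* This is classical. Take a nonempty open $V$ with $\overline V\subset W$ and $\overline V\ne X$. By boundary bumping, the components of $\overline V$ that meet $V$ are nondegenerate. So there are only countably many of them. They cover $V$, and by Baire's theorem one has nonempty interior. ∎

A family of sets is *linked* if any two of its members intersect. For $0<\varepsilon<1/2$, let $\mathcal C_\varepsilon$ be the space of subcontinua of diameter at least $\varepsilon$. It is compact in the Hausdorff metric.

**Lemma 2.2** ([8, Lemma 4]). *$\mathcal C_\varepsilon$ is a union of closed linked families $\mathcal K_1,\mathcal K_2,\dots$.*

*Proof.* Let $\mathcal O$ be the union of all open subsets of $\mathcal C_\varepsilon$ that are countable unions of linked families. By the Lindelöf property, $\mathcal O$ is such a union too.

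Suppose $\mathcal P=\mathcal C_\varepsilon\setminus\mathcal O$ is nonempty. No nonempty relatively open subset of $\mathcal P$ is linked, so each contains two disjoint continua. Disjointness is an open condition. Hence each such subset contains two nonempty relatively open sets, together with their closures, such that every member of one closure is disjoint from every member of the other. Iterating along the binary tree gives uncountably many pairwise disjoint nondegenerate continua, a contradiction.

Finally, the closure of a linked family is linked. ∎

Given $\varepsilon$, fix such families. For $l\ge1$ and $m\in\mathbb Z$ put
$$Z^l_m=\{z\in X:\ f^mC\subset \overline B(z,2\varepsilon)\text{ for some }C\in\mathcal K_l\},$$
where $\overline B$ denotes a closed ball. These sets are closed and possibly empty. Since $\mathcal K_l$ is linked,
$$\operatorname{diam}Z^l_m\le4\varepsilon. \tag{2.1}$$

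**Definition.** A nonempty finite set $J\subset\mathbb Z$ is a *shield of type $(R_1,\dots,R_k)$* for $y\in X$ if for every $l\le k$ and every $j\in J$ there is $i\in J$ with
$$|i-j|\le R_l\quad\text{and}\quad f^iy\notin Z^l_{i-j}.$$

For $k=0$ the condition is empty. For a fixed type, two properties are immediate:

- A finite union of shields for $y$ is a shield for $y$.
- If $J$ is a shield for $f^by$, then $b+J$ is a shield for $y$.

**Lemma 2.3.** *There is no infinite sequence $R_1,R_2,\dots$ such that, for every $k$, some point has a shield of type $(R_1,\dots,R_k)$.*

*Proof.* Suppose $J_k$ is such a shield for $y_k$. Let $C_k$ be the component of $y_k$ in the proper closed set
$$\bigcap_{i\in J_k}f^{-i}\,\overline B(f^iy_k,\varepsilon).$$
By boundary bumping there is $j_k\in J_k$ such that $D_k=f^{j_k}C_k$ contains a point at distance $\varepsilon$ from $f^{j_k}y_k$. Thus $D_k\in\mathcal C_\varepsilon$. Along a subsequence $D_k\to D$, and $D\in\mathcal K_l$ for some $l$.

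For $k\ge l$ choose $i_k\in J_k$ with $|i_k-j_k|\le R_l$ and $z_k:=f^{i_k}y_k\notin Z^l_{i_k-j_k}$. Along a further subsequence, $i_k-j_k$ is a constant $m$. Then $f^mD_k\subset\overline B(z_k,\varepsilon)$, so $f^mD\subset\overline B(z_k,2\varepsilon)$ for large $k$. This says $z_k\in Z^l_m$, a contradiction. ∎

## 3. Discrete spectrum

Fix $0<\varepsilon<1/2$. For $l,r\ge1$ define Borel sets
$$E^{l}_{r,\pm}=\big\{y:\ \#\{1\le m\le r:\ f^{\pm m}y\notin Z^l_{\pm m}\}\le\varepsilon r\big\},\qquad E^l_r=E^l_{r,+}\cup E^l_{r,-}.$$

**Lemma 3.1.** *For every ergodic measure $\nu$ there is $l$ with $\liminf_{r\to\infty}\nu(E^l_r)>0$.*

*Proof.* Suppose the lower limit is $0$ for every $l$. We construct integers $R_k,r_k$ and Borel sets $Y_k$ such that:

- $\nu(Y_k)>1-\varepsilon/4$;
- every $y\in Y_k$ has a shield $J_k(y)$ of type $(R_1,\dots,R_k)$ with $0\in J_k(y)\subset[-r_k,r_k]$.

This contradicts Lemma 2.3. Start with $Y_0=X$, $r_0=0$ and $J_0(y)=\{0\}$.

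Given stage $k$, put $l=k+1$. Let $r\to\infty$ along a sequence on which $\nu(E^l_r)\to0$, and set
$$L_r=(X\setminus Y_k)\cup\bigcup_{|j|\le r_k}f^{-j}E^l_r,$$
$$Y'_r=\big\{y\notin L_r:\ \#\{i\in[-r,r]: f^iy\in L_r\}\le\varepsilon r/2\big\}.$$
We have $\|1_{L_r}-1_{X\setminus Y_k}\|_1\to0$. By the mean ergodic theorem,
$$\frac1{2r+1}\sum_{|i|\le r}1_{L_r}\circ f^i\longrightarrow\nu(X\setminus Y_k)<\varepsilon/4\qquad\text{in }L^1(\nu).$$
Hence $\nu(Y'_r)\to\nu(Y_k)$. Fix $r$ in the sequence with $\nu(Y'_r)>1-\varepsilon/4$ and $r_k\le\varepsilon r/2$. Put $Y_{k+1}=Y'_r$, $R_{k+1}=r$ and $r_{k+1}=r+r_k$.

For $y\in Y_{k+1}$ let
$$I=\{i\in[-r,r]:f^iy\notin L_r\},\qquad J=\bigcup_{i\in I}\big(i+J_k(f^iy)\big).$$
Then $0\in I\subset J\subset[-r_{k+1},r_{k+1}]$, and $J$ is a shield of type $(R_1,\dots,R_k)$ for $y$. It remains to check the condition for $l=k+1$.

Let $j\in J$. By the definition of $L_r$, we have $f^jy\notin E^l_r$. Suppose $j\le0$. More than $\varepsilon r$ integers $i\in[j+1,j+r]$ satisfy $f^iy\notin Z^l_{i-j}$. At most $r_k\le\varepsilon r/2$ of them lie outside $[-r,r]$, and at most $\varepsilon r/2$ lie in $[-r,r]\setminus I$. So one of them lies in $I\subset J$, as required. If $j>0$, use $[j-r,j-1]$ in the same way. ∎

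Put
$$\rho_r(y,y')=\frac1r\sum_{m=1}^rd(f^my,f^my').$$
For an invariant measure $\mu$, the limit $\rho=\lim_r\rho_r$ exists $\mu\times\mu$-almost everywhere, by Birkhoff's theorem.

**Lemma 3.2.** *For every invariant probability measure $\mu$ and every $0<\varepsilon<1/2$, we have $(\mu\times\mu)\{\rho\le6\varepsilon\}>0$.*

*Proof.* Apply Lemma 3.1 to the ergodic components of $\mu$. A single $l$ works for a set of components of positive measure. By Fatou's lemma there is $\beta>0$ with $\mu(E^l_r)\ge2\beta$ for all large $r$.

For each such $r$, one of the sets $E^l_{r,+}$ and $f^{-r-1}E^l_{r,-}$ has measure at least $\beta$. By (2.1), any two of its points satisfy $d(f^my,f^my')\le4\varepsilon$ for all but at most $2\varepsilon r$ times $m\in[1,r]$. So
$$(\mu\times\mu)\{\rho_r\le6\varepsilon\}\ge\beta^2$$
for all large $r$. The set of pairs with $\rho_r\le6\varepsilon$ for infinitely many $r$ therefore has measure at least $\beta^2$. ∎

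**Proof of Theorem A.** Suppose $\mu$ does not have discrete spectrum. Choose a $1$-Lipschitz function $\varphi$ whose projection $\psi$ onto the orthogonal complement of the eigenfunctions is nonzero. Let $h$ and $g$ be the Birkhoff limits of $\varphi\overline\psi$ and $|\psi|^2$. Then $\int h\,d\mu=\|\psi\|_2^2>0$.

The spectral measure of $\overline\psi$ has no atoms. The spectral measure of $\overline\psi\otimes\varphi$ under $f\times f$ is a convolution with it, so it has no atoms either. The Birkhoff limit of $\overline\psi\otimes\varphi$ is therefore $0$. Thus, for almost every $(y,y')$,
$$|h(y)|=\lim_{r\to\infty}\Big|\frac1r\sum_{m=1}^r\overline{\psi(f^my)}\,\big(\varphi(f^my)-\varphi(f^my')\big)\Big|\le g(y)^{1/2}\rho(y,y')^{1/2},$$
by Cauchy–Schwarz and $d^2\le d$.

Choose $c>0$ such that the invariant set $Y=\{|h|\ge c,\ g\le1/c\}$ has positive measure. Then $\rho\ge c^3$ almost everywhere on $Y\times Y$. This contradicts Lemma 3.2 for the normalized restriction of $\mu$ to $Y$, once $6\varepsilon<c^3$. ∎

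## 4. Almost automorphy

Let $K\subset X$ be closed with $fK=K$, and let $x\in K$ have a dense orbit in $K$. In this section $U,V,W$ denote nonempty relatively open subsets of $K$. Note that
$$N(U,V)=N(x,V)-N(x,U)\qquad\text{and}\qquad S_{f^nW}=S_W=-S_W.$$

Call $A\subset\mathbb Z$ *$\tau$-open* if for each $n\in A$ there is $W$ with $n+S_W\subset A$. This defines a topology: given $W,W'$, some set $W''=W\cap f^nW'$ is nonempty, and $S_{W''}\subset S_W\cap S_{W'}$. Translations and negation are $\tau$-homeomorphisms. Each $N(U,V)$ is $\tau$-open, because $n\in N(U,V)$ implies $n+S_{U\cap f^{-n}V}\subset N(U,V)$. We write $\operatorname{cl}$ for the $\tau$-closure.

A *rotation model* for $K$ is a homomorphism $\iota:\mathbb Z\to G$, with dense image in a compact metrizable abelian group, satisfying the following conditions.

- **(M1)** Every neighbourhood of $0$ in $G$ contains $\iota(S_W)$ for some $W$.
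- **(M2)** For every $W$ there is a neighbourhood $O$ of $0$ with $\iota^{-1}(O)\subset\operatorname{cl}S_W$.
- **(M3)** For every $W$, the set $\Sigma(W):=\overline{\iota(N(x,W))}$ has nonempty interior in $G$.

**Proposition 4.1.** *If $K$ has a rotation model, then $K$ is minimal, and there is a continuous surjection $\pi:K\to G$ with $\pi\circ f=\pi+\iota(1)$ that has a one-point fibre.*

*Proof.* **Step 1.** *If $\Sigma(W)$ meets an open set $O\subset G$, then some $W'\subset W$ has $\Sigma(W')\subset O$.*

Choose $n\in N(x,W)$ with $\iota(n)\in O$. By (M1) there is $W_0$ with $\iota(n)+\overline{\iota(S_{W_0})}\subset O$. Replacing $W_0$ by an iterate, we may assume $f^nx\in W_0$. Then $W'=W\cap W_0$ satisfies $N(x,W')\subset n+S_{W_0}$.

**Step 2.** *If $\Sigma(V_t)-\Sigma(U_t)$ is a neighbourhood of $0$ for $t=1,\dots,s$, then $\bigcap_tN(U_t,V_t)\ne\emptyset$.*

Let $O$ be an open neighbourhood of $0$ contained in all these differences. By (M1), $\iota^{-1}(O)$ is $\tau$-open. Fix $t$, a point $n\in\iota^{-1}(O)$, and any $W$. The set $\iota(N(U_t,V_t))$ is dense in $\Sigma(V_t)-\Sigma(U_t)$. So by (M2) there is $a\in N(U_t,V_t)$ with $a-n\in\operatorname{cl}S_W$. Since $N(U_t,V_t)$ is $\tau$-open, it meets $n+S_W$.

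Thus each $N(U_t,V_t)$ intersects the nonempty set $\iota^{-1}(O)$ in a dense $\tau$-open subset. Finitely many such subsets have a common point.

**Step 3.** *If $\overline U\cap\overline V=\emptyset$, then $\Sigma(U)\cap\Sigma(V)$ has empty interior.*

Suppose not, and take $\varepsilon$ with $4\varepsilon<\operatorname{dist}(U,V)$. We construct $U_k\subset U$, $V_k\subset V$ and integers $R_k,r_k$ such that:

- $\Sigma(U_k)\cap\Sigma(V_k)$ has nonempty interior;
- every $y\in U_k\cup V_k$ has a shield $J_k(y)$ of type $(R_1,\dots,R_k)$ with $0\in J_k(y)\subset[-r_k,r_k]$.

This contradicts Lemma 2.3. Start with $U_0=U$, $V_0=V$ and $r_0=0$. Given stage $k$, let $O$ be the interior of $\Sigma(U_k)\cap\Sigma(V_k)$.

*Claim.* Let $W\subset U_k\cup V_k$ satisfy $\Sigma(W)\subset O$. Then there are a nonempty open $W^*\subset W$ and an integer $r$ such that every $y\in W^*$ has a shield $J$ of type $(R_1,\dots,R_k,2r)$ with $0\in J\subset[-r,r]$.

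To prove the claim, fix $s$ with $2^s>(s+1)(2r_k+1)$. We choose integers $b_1,\dots,b_s$ such that all $2^s$ cells
$$W\cap\bigcap_{t=1}^sf^{-b_t}Y_t,\qquad Y_t\in\{U_k,V_k\},$$
are nonempty. They can be chosen one at a time. Each cell $W'$ obtained so far has $\emptyset\ne\Sigma(W')\subset O$, so both $\Sigma(U_k)-\Sigma(W')$ and $\Sigma(V_k)-\Sigma(W')$ are neighbourhoods of $0$. Step 2 then supplies an integer lying in $N(W',U_k)\cap N(W',V_k)$ for all these cells.

Put $b_0=0$ and $T=\bigcup_{t=0}^s(b_t+[-r_k,r_k])$. Say that a word $(Y_1,\dots,Y_s)$ *matches* $j\in T$ if $Y_t$ meets $Z^{k+1}_{b_t-j}$ for every $t\ge1$. By (2.1), none of the sets $Z^{k+1}_m$ meets both $U_k$ and $V_k$. So at most one word matches each $j$. As $|T|<2^s$, some word matches no $j\in T$. Let $W^*$ be its cell, and choose $r$ with $T\subset[-r,r]$.

For $y\in W^*$, the set
$$J=\bigcup_{t=0}^s\big(b_t+J_k(f^{b_t}y)\big)\subset T$$
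is a shield of type $(R_1,\dots,R_k)$ containing every $b_t$. For each $j\in J$, some $t\geq 1$ has $f^{b_t}y\notin Z^{k+1}_{b_t-j}$. This proves the claim.

By Step 1, choose $W\subset U_k$ with $\Sigma(W)\subset O$, and put $U_{k+1}=W^*$. By (M3) the interior $O'$ of $\Sigma(U_{k+1})$ is nonempty, and $O'\subset O\subset\Sigma(V_k)$. By Step 1 again, choose $W'\subset V_k$ with $\Sigma(W')\subset O'$, and put $V_{k+1}=(W')^*$. Then
$$\Sigma(U_{k+1})\cap\Sigma(V_{k+1})=\Sigma(V_{k+1}),$$
which has nonempty interior by (M3). Let $r_{k+1}$ be the larger of the two integers $r$, and let $R_{k+1}=2r_{k+1}$. This completes the induction.

**Step 4.** Let $\Gamma\subset K\times G$ be the closure of $\{(f^nx,\iota(n)):n\in\mathbb Z\}$. It is invariant under $(y,g)\mapsto(fy,g+\iota(1))$ and projects onto both factors. Its fibres $\Gamma_g=\{y:(y,g)\in\Gamma\}$ satisfy
$$\Gamma_g\cap W\ne\emptyset\ \Longrightarrow\ g\in\Sigma(W)\ \Longrightarrow\ \Gamma_g\cap\overline W\neq\emptyset. \tag{4.1}$$
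Apply Step 3 to pairs from a countable base of $K$. By Baire's theorem, $\Gamma_g$ is a single point for all $g$ in a dense set $G_0\subset G$.

Let $\Gamma'$ be a minimal subset of $\Gamma$, and let $M$ be its projection to $K$, which is a minimal set. Since $\Gamma'$ projects onto $G$, the set $M$ contains $\Gamma_g$ for all $g\in G_0$. By (M3) and (4.1), $M$ meets every $\overline W$. Hence $K=M$ is minimal.

Let $y\in K$. By minimality, every $W$ has an iterate containing $y$. By (4.1), any two points $g$ with $(y,g)\in\Gamma$ then differ by an element of $\overline{\iota(S_W)}$. By (M1) they coincide. So the compact set $\Gamma$ is the graph of a continuous map $\pi$, whose fibres are the sets $\Gamma_g$. ∎

**Proof of Theorem B.** Let $K$ be minimal and $x\in K$. Let $p:K\to G$ be its maximal equicontinuous factor, where $G$ is a compact metrizable abelian group and $p(x)=0$. Put $\iota(n)=p(f^nx)$. Then $\Sigma(W)=\overline{p(W)}$. We check that $\iota$ is a rotation model.

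For (M1), take $W$ to be the preimage of a small open set. For (M3), choose $W'$ with $\overline{W'}\subset W$. Finitely many translates of the closed set $p(\overline{W'})$ cover $G$, so $p(W)$ has nonempty interior.

For (M2) we use the classical theorem that points in the same fibre of $p$ are regionally proximal ([14]; [1, Chapter 9]). That is, if $p(y)=p(y')$ and $\delta>0$, there are $y_1,y_1'$ within $\delta$ of $y,y'$ and an integer $m$ with $d(f^my_1,f^my_1')<\delta$.

Let $O=p(W)-p(W)$, a neighbourhood of $0$, and let $\iota(n)\in O$. Then some $y\in f^nW$ and $y'\in W$ have $p(y)=p(y')$. Given any $U$, its iterates cover $K$. Take $\delta$ small, and in particular smaller than a Lebesgue number of this cover. We obtain $m$ such that both $f^{m+n}W$ and $f^mW$ meet $U$. Thus
$$n\in N(W,U)-N(W,U)=S_U+S_W,$$
so $n+S_U$ meets $S_W$. As $U$ was arbitrary, $n\in\operatorname{cl}S_W$.

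Proposition 4.1 now applies. ∎

## 5. Dense minimal points force a rotation

In this section $f$ is transitive, and we use the notation of Section 4 with $K=X$. No group factor is given in advance, so we build one from the Suslinian property.

**Lemma 5.1.** *For every $W$ there is $U$ with $\operatorname{cl}S_U-\operatorname{cl}S_U\subset\operatorname{cl}S_W$.*

*Proof.* Choose an open ball $B=B(w,\varepsilon)$ with $\varepsilon<1/2$ and $B(w,3\varepsilon)\subset W$. Put
$$P_l=\{m\in\mathbb Z:Z^l_m\cap B\ne\emptyset\}.$$
If $m,m'\in P_l$, there are $C,C'\in\mathcal K_l$ with $f^mC\subset W$ and $f^{m'}C'\subset W$. A common point of $C$ and $C'$ shows that $m-m'\in S_W$. So $P_l-P_l\subset S_W$.

We claim that $S_V\subset P_l\cup(-P_l)$ for some $l$ and some $V$. Otherwise put $V_0=B$, and successively choose
$$b_l\in S_{V_{l-1}}\setminus\big(P_l\cup(-P_l)\big),\qquad V_l=V_{l-1}\cap f^{-b_l}V_{l-1}\ne\emptyset.$$
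Let $J_k=\{\sum_{l\le k}e_lb_l:e_l\in\{0,1\}\}$ and $y\in V_k$. Then $f^iy\in B$ for all $i\in J_k$. For $j\in J_k$ and $l\le k$, one of $j\pm b_l$ lies in $J_k$, and $B$ misses both sets $Z^l_{\pm b_l}$. So $J_k$ is a shield for $y$ of type $(|b_1|,\dots,|b_k|)$. This contradicts Lemma 2.3 and proves the claim.

Write $P=P_l$. The two closed sets $\pm\operatorname{cl}P$ cover a nonempty $\tau$-open set. So one of them, and hence $\operatorname{cl}P$, has nonempty interior. Say $n+S_U\subset\operatorname{cl}P$.

Subtraction is $\tau$-continuous in each variable separately. Hence $\operatorname{cl}A-\operatorname{cl}A\subset\operatorname{cl}(A-A)$ for every $A\subset\mathbb Z$. Therefore
$$\operatorname{cl}S_U-\operatorname{cl}S_U\subset\operatorname{cl}P-\operatorname{cl}P\subset\operatorname{cl}(P-P)\subset\operatorname{cl}S_W.\qquad∎$$

**Proposition 5.2.** *If the minimal points are dense, then $f$ is a blown-up rotation.*

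*Proof.* **A rotation model.** The sets $\operatorname{cl}S_W$ are symmetric, contain $0$, and form a countably generated filter base. By Lemma 5.1 they are a neighbourhood base at $0$ for a pseudometrizable group topology on $\mathbb Z$. Each $W$ contains a minimal point, so $S_W$ has bounded gaps. This group topology is therefore totally bounded.

Its Hausdorff completion $G$ is a compact metrizable abelian group. The canonical map $\iota:\mathbb Z\to G$ satisfies (M1) and (M2) by construction.

For (M3), define $\Gamma$ as in Step 4 above; note that (4.1) holds by definition. Given $W$, choose $W'$ with $\overline{W'}\subset W$ and a minimal set $M$ meeting $W'$. Let $\Gamma'$ be a minimal subset of $\Gamma\cap(M\times G)$. It projects onto both $M$ and $G$. Finitely many iterates of $\Gamma'\cap(\overline{W'}\times G)$ cover $\Gamma'$. So the projection of this compact set to $G$ has nonempty interior. By (4.1), that projection lies in $\Sigma(W)$.

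By Proposition 4.1, $f$ is minimal and there is a factor map $\pi:X\to G$ with a one-point fibre. The iterates of this fibre are one-point fibres, and their union is dense.

**The fibres are connected.** Give $G$ an invariant metric, and let $g\in G$ and $\delta>0$. By Lemma 2.1 there is a continuum $A$ with nonempty interior and $\operatorname{diam}\pi(A)<\delta$. Its interior contains a one-point fibre. Since $\pi$ is a closed map, $A\supset\pi^{-1}(O)$ for some nonempty open $O\subset G$. Choose $n$ with $g\in O+\iota(n)$. Then
$$\pi^{-1}(g)\subset f^nA\subset\pi^{-1}\big(\overline B(g,\delta)\big).$$
Letting $\delta\to0$ shows that $\pi^{-1}(g)$ is a Hausdorff limit of continua. So it is connected.

**The group is a circle.** The group $G$ is connected. It is nontrivial because $X$ is nondegenerate and $\pi$ has a one-point fibre. It is Suslinian because preimages of continua under $\pi$ are continua.

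The dual group $\widehat G$ is nontrivial and torsion-free. Take a nontrivial character $\chi:G\to\mathbb T$ and a homomorphism $\lambda:\widehat G\to\mathbb R$ with $\lambda(\chi)=1$. By duality, $\lambda$ defines a continuous homomorphism $\theta:\mathbb R\to G$ with $\chi(\theta(t))=t \bmod 1$. The translates of the arc $\theta([0,1/2])$ by elements of $\ker\chi$ are pairwise disjoint. So the compact group $\ker\chi$ is countable, hence finite. Thus $\mathbb Z\chi$ has finite index in the torsion-free group $\widehat G$, which gives $\widehat G\cong\mathbb Z$ and $G\cong\mathbb T$. Finally, $\iota(1)$ is irrational because $\iota(\mathbb Z)$ is dense. ∎

## 6. Producing minimal points

In this section $X$ is any nondegenerate continuum and $f$ is transitive. Since $X$ has no isolated points, some point $x$ visits every nonempty open set $W$ infinitely often. In particular $S_W$ is infinite.

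We use the following standard fact. If a closed set $A$ contains a forward orbit of $f^p$, where $p\ge1$, then $A$ contains a minimal point of $f$. Indeed, $A$ contains an $f^p$-minimal set $M$, and $\bigcup_{0\le i<p}f^iM$ is $f$-minimal.

### 6.1. Countable boundaries

**Proposition 6.1.** *Every closed set with nonempty interior and countable boundary contains a minimal point.*

Call a counterexample *admissible*. An admissible set is nonempty and proper, so its boundary is nonempty. We will reach a contradiction by removing boundary points one at a time.

Let $J\subset\mathbb Z$ be finite. Say that $A'$ is *built from $A$ over $J$* if it is obtained by finite unions and intersections from the closed sets $f^{-n}A$ and $f^{-n}(X\setminus\operatorname{int}A)$, $n\in J$. Then
$$\partial A'\subset\bigcup_{n\in J}f^{-n}\partial A. \tag{6.1}$$

**Lemma 6.2.** *Let $A$ be admissible, and let $K$ be closed with $fK=K$ and $K\cap A$ countable. Then some finite intersection $A'\subset A$ of iterates of $A$ is admissible and misses $K$.*

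*Proof.* Suppose $F=K\cap A$ is nonempty. Its last nonempty Cantor–Bendixson derivative $F^{(\gamma)}$ is finite and contains no periodic point. So $F^{(\gamma)}\cap f^{-b}F^{(\gamma)}=\emptyset$ for all but finitely many $b$. Choose such a $b$ in $S_{\operatorname{int}A}$.

The set $A\cap f^{-b}A$ is admissible. Its intersection with $K$ is $F\cap f^{-b}F$, whose $\gamma$-th derivative is empty. So either this intersection is empty or the ordinal $\gamma$ has decreased. The process ends after finitely many steps. ∎

We write $\alpha(z)$ and $\omega(z)$ for the backward and forward limit sets of $z$.

**Lemma 6.3.** *Let $A$ be admissible, let $z\in X$, and let $I\subset\mathbb Z$ be finite and nonempty. Suppose that each of $A\cap\alpha(z)$ and $A\cap\omega(z)$ is empty or uncountable. Then there is an admissible $A'$, built from $A$ over some $J$, such that*
$$f^mz\notin\partial A'\quad\text{for all }m\in I-J.$$

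*Proof.* **Case 1: both sets are uncountable.** Since $\partial A$ is countable, both limit sets meet $\operatorname{int}A$. Choose $a<\min I$ and $b>\max I$ with $f^az,f^bz\in\operatorname{int}A$. Put
$$J=[0,b-a],\qquad A'=\bigcup_{n\in J}f^{-n}A.$$
Then $A'$ is admissible. For $m\in I-J$, the interval $m+J$ meets $I$, so it contains $a$ or $b$. Hence $f^mz\in\operatorname{int}A'$.

**Case 2: one of the sets is empty.** Reversing time if necessary, assume $A\cap\alpha(z)=\emptyset$. Then only finitely many of the points $f^mz$ with $m\le\max I$ lie in $A$. It suffices to find an admissible $A'\subset A$, built over nonnegative times, that misses these points. We remove them one at a time.

Let $A_1\subset A$ be the admissible set obtained so far, let $W=\operatorname{int}A_1$, and let $w$ be the next point to remove. It is enough to find $n\ge0$ satisfying one of the following:

- (a) $f^nw\notin A$, and $f^nW$ meets $\operatorname{int}A$;
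- (b) $f^nw\in\operatorname{int}A$, and $f^nW\not\subset A$.

In case (a) the set $A_1\cap f^{-n}A$ is admissible and misses $w$. In case (b) the same holds for $A_1\cap f^{-n}(X\setminus\operatorname{int}A)$.

If $A\cap\omega(z)=\emptyset$, then (a) holds for all large $n\in S_W$. So let $A\cap\omega(z)$ be uncountable, and suppose that (a) and (b) fail for all $n\geq 0$. Fix a positive $p\in S_W$.

Let $n\ge0$ with $f^nw\in\operatorname{int}A$. Since (b) fails, the open set $f^nW$ lies in $\operatorname{int}A$. The set $f^{n+p}W$ meets $f^nW$. Since (a) fails at time $n+p$, we get $f^{n+p}w\in A$. Passing to limits, and using $\omega(w)=\omega(z)$, gives
$$f^p\big(\omega(z)\cap\operatorname{int}A\big)\subset\omega(z)\cap A.$$
Only countably many points have an orbit that meets $\partial A$. Choose $v\in A\cap\omega(z)$ whose orbit does not. By induction, $f^{kp}v\in\operatorname{int}A$ for all $k\ge0$. So $A$ contains a minimal point, a contradiction. ∎

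**Proof of Proposition 6.1.** Suppose $A_0$ is admissible. Enumerate $D_0=\partial A_0$ as $z_1,z_2,\dots$, allowing repetitions, and put $I_0=\{0\}$. We construct admissible sets $A_k$, finite sets $I_k$, and decreasing compact sets $D_k$ with $z_k\notin D_k$ and
$$\partial A_k\subset\bigcup_{i\in I_k}f^iD_k. \tag{6.2}$$

Given stage $k$, let $z=z_{k+1}$. After at most two applications of Lemma 6.2, we may assume that each of $A_k\cap\alpha(z)$ and $A_k\cap\omega(z)$ is empty or uncountable. By (6.1), this preserves (6.2) once $I_k$ is enlarged.

Apply Lemma 6.3 to $A_k$, $z$ and $I_k$, obtaining $A_{k+1}$ and $J$. Put
$$I_{k+1}=I_k-J,\qquad D_{k+1}=D_k\cap\bigcup_{m\in I_{k+1}}f^{-m}\partial A_{k+1}.$$
Then $D_{k+1}$ is compact and misses $z$. By (6.1) and (6.2), $\partial A_{k+1}\subset\bigcup_{m\in I_{k+1}}f^mD_k$. By the definition of $D_{k+1}$, this gives (6.2) at stage $k+1$.

Now $\bigcap_kD_k=\emptyset$, so some $D_k$ is empty. Then $\partial A_k=\emptyset$, a contradiction. ∎

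### 6.2. Hereditarily unicoherent continua

Recall that $X$ is *hereditarily unicoherent* if the intersection of any two subcontinua is connected or empty.

**Proposition 6.4.** *If $X$ is hereditarily unicoherent, then every subcontinuum $A$ with nonempty interior contains a minimal point.*

*Proof.* Choose $p>0$ with $A\cap f^pA\ne\emptyset$, and put $A_i=f^{ip}A$. The symmetric set
$$S=\{i\in\mathbb Z:A_0\cap A_i\ne\emptyset\}$$
contains $0$ and $1$, and $A_i$ meets $A_j$ exactly when $i-j\in S$. The set $S$ is infinite, because $N(x,\operatorname{int}A)$ has infinitely many elements in one residue class modulo $p$.

We claim that $S=\mathbb Z$. If not, let $k\ge2$ be the least positive integer outside $S$, and let $m$ be the least element of $S$ greater than $k$. Thus $[1,k-1]\subset S$ and $[k,m-1]\cap S=\emptyset$.

- If $m<2k$, then $A_0\cup A_{m-k}\cup A_k$ is a continuum. The continuum $A_m$ meets both of the disjoint sets $A_0$ and $A_k$, and misses $A_{m-k}$.
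- If $m\ge2k$, put $q=m-k+1\in[k,m-1]$. Then $A_0\cup A_1\cup\dots\cup A_q$ is a continuum. The continuum $A_m$ meets both of the disjoint sets $A_0$ and $A_q$, and misses $A_1,\dots,A_{q-1}$.

In both cases two subcontinua have a disconnected intersection. This proves the claim.

So the continua $A_i$ intersect pairwise. Three pairwise intersecting subcontinua $C_1,C_2,C_3$ of $X$ have a common point, since $(C_1\cup C_2)\cap C_3$ is connected. By induction, replacing two members by their intersection, the same holds for any finite pairwise intersecting family. By compactness $\bigcap_iA_i\ne\emptyset$. Hence $A$ contains an orbit of $f^p$, and so it contains a minimal point. ∎

## 7. The classification

**Proof of Theorem C.** Assume (1). Every nonempty open set contains the closure of a nonempty open set with countable boundary. So Proposition 6.1 gives (2). Proposition 5.2 shows that (2) implies (3).

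Assume (3). The nondegenerate fibres are disjoint continua, so there are only countably many. Every nonempty open set contains a one-point fibre, and hence contains the preimage of an open interval. We may choose this interval so that its two endpoints have one-point fibres. Its preimage then has at most two boundary points, which gives (1).

Every minimal subset of $X$ projects onto $\mathbb T$. It therefore contains all one-point fibres and equals $X$. Every invariant measure projects to Lebesgue measure, and $\pi$ is injective over the complement of a countable set. So the invariant measure is unique, and $\pi$ is a measurable isomorphism. ∎

**Proof of Theorem D.** Part (1) follows from Theorem C, since rational continua are Suslinian.

For part (2), take an arc $L\subset X$ joining two points with different images under $\pi$. Then $\pi(L)$ contains a nonempty open interval $O$. The arc $L$ contains every one-point fibre over $O$. These are dense in the open set $\pi^{-1}(O)$, so $\pi^{-1}(O)\subset L$.

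Suppose some fibre is nondegenerate. One of its iterates $F$ lies over $O$, and so is a subarc of $L$. Then $F$ has nonempty interior in $L$. Since $F\subset\pi^{-1}(O)\subset L$, it also has nonempty interior in $X$. This contradicts the density of the one-point fibres. Hence $\pi$ is a homeomorphism.

For part (3), suppose $f$ is a transitive homeomorphism of such a continuum. By Lemma 2.1 and Proposition 6.4, the minimal points are dense. By Theorem C, $f$ is a blown-up rotation. The preimages of two complementary closed half-circles are then continua with disconnected intersection, a contradiction. ∎

Nondegenerate fibres do occur, even for rational continua. The following construction is of a classical type; compare Walker's example [15] and its discussion in [9].

**Example 7.1.** Let $\alpha$ be irrational. Define $s(\theta)=\sin(1/\theta)$ on $(0,1)=\mathbb T\setminus\{0\}$. Let $X\subset\mathbb T\times[-1,1]^{\mathbb Z}$ be the closure of
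$$\big\{\big(\theta,(s(\theta+n\alpha))_{n\in\mathbb Z}\big):\theta\notin\mathbb Z\alpha\big\},$$
and let $f$ be the product of the rotation by $\alpha$ and the shift. The fibre over $\theta$ is an arc if $\theta\in\mathbb Z\alpha$, and a point otherwise. So $X$ is a continuum and $f$ is a blown-up rotation. The arc fibres are nowhere dense, so $X$ is not a circle.

The continuum $X$ is rational. Write its points as $(\theta,(u_n))$. If $c$ lies outside the countable set $s(\mathbb Z\alpha\setminus\{0\})$, then $X\cap\{u_n=c\}$ is countable: it consists of countably many one-point fibres and at most one point over $-n\alpha$. The corresponding sets $\{u_n<c\}$ and $\{u_n>c\}$, together with the preimages of intervals with endpoints outside $\mathbb Z\alpha$, form a subbase of sets with countable boundaries.
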